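\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\GS}{\mathsf{Grz_{Seq}}}
\newcommand{\GI}{\mathsf{Grz}_\infty}
\newcommand{\GA}{\mathsf{Grz}_\infty^{\mathsf{id}}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\To}{\Rightarrow}

\begin{document}

\title{Optimal bounds on cut-elimination for the modal Grzegorczyk logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We construct a continuous cut-elimination mapping on non-well-founded proofs for the logic $\Grz$ whose values are always regular trees. It increases the local height and the number of distinct subtrees at most exponentially, and both bounds are optimal. For finite proof trees the cost is higher: eliminating cuts from an ordinary proof of size $N$ requires size $2^{\Theta(N^2)}$ in the worst case.
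\end{abstract}

\section{Introduction}
\label{s1}
The modal Grzegorczyk logic $\Grz$ is the logic of finite partial orders. Cut-elimination for its ordinary sequent calculus was proved semantically by Avron \cite{Avron} and syntactically by Borga and Gentilini \cite{Borga}.

Savateev and Shamkanov \cite{SS17} introduced a calculus $\GI$ with non-well-founded proofs and eliminated cuts in it by means of a continuous mapping. In \cite{SS21} they also showed that every provable sequent has a cyclic proof. Their cut-elimination theorem was reproved coalgebraically in \cite{SMSZ}, and a cut-free cyclic nested calculus for $\Grz$ was given in \cite{Lyon}. For some other logics, there are procedures that stay within cyclic proofs \cite{AK,SMS}. To our knowledge, it has not been determined how much a proof for $\Grz$ must grow when its cuts are removed.

In this paper, we strengthen the theorem of \cite{SS17} as follows. There is a continuous cut-elimination mapping that sends \emph{every} non-well-founded proof to a regular one. It turns local height $h$ into local height less than $2^{h+1}$, and $N$ distinct subtrees into $2^{O(N)}$ distinct subtrees (Theorem~\ref{main}). Neither bound can be improved, apart from the constant in the exponent (Theorem~\ref{low1}).

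If the result has to be a finite tree, the exponent becomes quadratic. An ordinary or cyclic proof of size $N$ can be replaced by a cut-free one of height $O(N^2)$ and size $2^{O(N^2)}$. The same holds when $N$ is the length of the end-sequent (Theorem~\ref{upper}). We prove matching lower bounds (Theorem~\ref{low2}), with one exception: when $N$ is the size of a cyclic proof whose initial sequents must be atomic, our lower bound is $2^{\Omega(N^2/\log^2N)}$.

Our mapping is computable, but, unlike that of \cite{SS17}, it is defined by proof search and verified with finite models. These are three-valued models in the tradition of \cite{Schutte,LA}. Terminating proof search for $\Grz$ is well known (see \cite{Bilkova}), and we claim no novelty for the upper bound in terms of length. The closest quantitative results that we know are the exponential upper bound for classical propositional logic \cite{Buss} and the optimal quadratic bound on the height of cut-free intuitionistic proofs \cite{BI}.

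Sections \ref{s2} and \ref{s3} describe the calculi and their models. The mapping is constructed in Section \ref{s4}. Section \ref{s5} contains the upper bounds for finite trees, and Section \ref{s6} contains the lower bounds. Section \ref{s7} lists what remains open.

\section{Preliminaries}
\label{s2}
In this section we fix notation and describe the ordinary sequent calculus.

\emph{Formulas} are built from atoms and $\bot$ using $\to$ and $\Box$. We put $\neg A:=A\to\bot$, $A\vee B:=\neg A\to B$ and $A\wedge B:=\neg(A\to\neg B)$. A formula $\Box A$ is \emph{boxed}. Implications and boxed formulas are \emph{compound}. A \emph{sequent} $S$ has the form $\Gamma\To\Delta$, where the antecedent $\Gamma$ and the succedent $\Delta$ are finite multisets of formulas. Its \emph{length} is its number of symbols, and $\Sub(S)$ is the set of its subformulas.

All calculi below have the initial sequents $\Gamma,\bot\To\Delta$ and the rules
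\begin{gather*}
{\to_{\mathsf L}}\ \frac{\Gamma,B\To\Delta\qquad\Gamma\To A,\Delta}{\Gamma,A\to B\To\Delta}\;,\qquad
{\to_{\mathsf R}}\ \frac{\Gamma,A\To B,\Delta}{\Gamma\To A\to B,\Delta}\;,\\[1ex]
\mathsf{refl}\ \frac{\Gamma,A,\Box A\To\Delta}{\Gamma,\Box A\To\Delta}\;.
\end{gather*}
The calculus $\GS$ has, in addition, the initial sequents $\Gamma,A\To A,\Delta$ and the first of the rules
\[
\Box_{\Grz}\ \frac{\Box\Pi,\Box(A\to\Box A)\To A}{\Gamma,\Box\Pi\To\Box A,\Delta}\;,\qquad
\cut\ \frac{\Gamma\To A,\Delta\qquad\Gamma,A\To\Delta}{\Gamma\To\Delta}\;.
\]
We write ${}+\cut$ when the second rule is added to a calculus. Proofs in $\GS$ and $\GS+\cut$ are finite trees, called \emph{ordinary} proofs.

The \emph{principal formula} of an inference is the formula $A\to B$ or $\Box A$ displayed in its conclusion. A cut has no principal formula. A proof records the rule and the principal formula of each inference. The \emph{size} of a finite tree is its number of nodes, and its \emph{height} is the number of edges on a longest branch.

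\section{Non-well-founded proofs}
\label{s3}
Now we recall the calculus of \cite{SS17,SS21} and introduce models that take into account only the formulas actually used in a proof.

The calculus $\GI$ extends the common part above by the initial sequents $\Gamma,p\To p,\Delta$, where $p$ is an atom, and by the rule
\[
\Box\ \frac{\Gamma,\Box\Pi\To A,\Delta\qquad\Box\Pi\To A}{\Gamma,\Box\Pi\To\Box A,\Delta}\;.
\]
By $\GA$ we denote the variant with all initial sequents $\Gamma,A\To A,\Delta$. Unless stated otherwise, Sections \ref{s3}--\ref{s5} apply to either variant. The term \emph{right premise} always refers to the rule $(\Box)$.

An \emph{$\infty$-proof} is a possibly infinite derivation tree in which all leaves are initial and every infinite branch contains infinitely many right premises. It is \emph{regular} if it has finitely many distinct subtrees. For $k\geqslant1$, its \emph{$k$-fragment} is obtained by stopping every branch at its $k$th right premise, whose sequent is kept as a leaf. This tree is finite by K\"onig's lemma. The $1$-fragment of $\pi$ is its \emph{main fragment}, and the height of this fragment is the \emph{local height} $|\pi|$.

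We write $\pi\sim_k\tau$ if the $k$-fragments of $\pi$ and $\tau$ coincide, and we let $\sim_0$ be the total relation. A mapping on $\infty$-proofs is \emph{nonexpansive} if it preserves every $\sim_k$. Such a mapping is continuous for the metric $d(\pi,\tau)=\inf\{2^{-k}\mid\pi\sim_k\tau\}$.

A \emph{cyclic proof} is a finite derivation tree in which every non-initial leaf is \emph{linked} to a node below it with the same sequent. The path from that node to the leaf must enter a right premise. A cyclic proof of size $N$ unravels into an $\infty$-proof with at most $N$ distinct subtrees.

Let $P$ be a set of compound formulas. Consider a finite partial order in which, at each point, some formulas are declared \emph{true} and some \emph{false}. A sequent is \emph{refuted} at a point if all formulas of its antecedent are true there and all formulas of its succedent are false there. We call this structure a \emph{$P$-model} if the following conditions hold at every point $w$:
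\begin{itemize}
\item[(M1)] every formula is true or false at $w$, possibly both;
\item[(M2)] no initial sequent is refuted at $w$;
\item[(M3)] a boxed formula true at $w$ is true at every $v\geqslant w$;
\item[(M4)] a formula $A\to B\in P$ is true at $w$ iff $A$ is false or $B$ is true at $w$, and it is false at $w$ iff $A$ is true and $B$ is false at $w$;
\item[(M5)] a formula $\Box A\in P$ is true at $w$ iff $A$ is true at all $v\geqslant w$, and it is false at $w$ iff $A$ is false at some $v\geqslant w$.
\end{itemize}
Condition (M2) says that $\bot$ is not true and that no atom (for $\GA$, no formula) is both true and false. A $P$-model is also a $P'$-model for any $P'\subseteq P$. If $P$ contains all compound formulas, then $P$-models are just Kripke models on finite partial orders.

\begin{lem}\label{local}
Let $\pi$ be an $\infty$-proof, possibly with cuts, such that all principal formulas of its main fragment belong to $P$. If its root sequent is refuted at a point $w$ of a $P$-model, then some right premise in its main fragment is refuted at a point $v>w$.
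\end{lem}
\begin{proof}
We use induction on $|\pi|$. By (M2), the root is not initial. If the last rule is not $(\Box)$, then one of its premises is refuted at $w$ by (M1), (M4) or (M5), and the induction hypothesis applies. If the last rule is $(\Box)$ with the principal formula $\Box A$, then $A$ is false at some $v\geqslant w$. For $v=w$, the left premise is refuted at $w$, and the induction hypothesis applies again. For $v>w$, the right premise is refuted at $v$ by (M3).
\qed\end{proof}

\begin{lem}\label{sound}
Let $P$ contain all principal formulas of a proof $\pi$ of a sequent $S$.
\begin{enumerate}
\item If $\pi$ is an $\infty$-proof, possibly with cuts, then no $P$-model refutes $S$.
\item Suppose that $\pi$ is a proof in $\GS+\cut$ and that $P$ also contains $A\to\Box A$ and $\Box(A\to\Box A)$ whenever $\Box A$ is principal in an application of $(\Box_\Grz)$. Then no $P$-model for $\GA$ refutes $S$.
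\end{enumerate}
\end{lem}
\begin{proof}
1. Otherwise Lemma \ref{local}, applied repeatedly, yields an infinite ascending chain.

2. By induction on $\pi$. The only new case is $(\Box_\Grz)$. Let its conclusion be refuted at $w$, and let $v\geqslant w$ be maximal among the points where $A$ is false. Then $A\to\Box A$ is true at $v$. At all $u>v$ the formula $A$ is true by (M1), and hence so are $\Box A$ and $A\to\Box A$. Thus $\Box(A\to\Box A)$ is true at $v$, and the premise is refuted at $v$.
\qed\end{proof}

\section{Cut elimination}
\label{s4}
In this section we assemble cut-free $\infty$-proofs from finite search trees.

A \emph{modal sequent} has the form $\Sigma\To A$, where $\Sigma$ consists of boxed formulas without repetitions. By $\Gamma^\Box$ we denote the set of boxed members of $\Gamma$. A model \emph{respects} a set of sequents $H$ if no member of $H$ is refuted at any of its points. Let $G(P,H)$ be the set of modal sequents that are not refuted in any $P$-model respecting $H$. This set increases with $P$ and with $H$.

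The \emph{search tree} $T(P,H,S)$ is built upwards from the sequent $S$. Consider a leaf $\Gamma\To\Delta$ that is neither initial nor a right premise. We expand it by applying a rule backwards to a formula $C\in P$ from $\Gamma$ or $\Delta$, subject to two restrictions:
\begin{enumerate}
\item $C$ has not yet been principal on the same side on the branch to this leaf;
\item if $C=\Box A$ is taken from $\Delta$, then $\Gamma^\Box\To A$ must belong to $G(P,H)$, and this sequent is used as the right premise.
\end{enumerate}
We always choose the first available formula and side in a fixed effective enumeration, and we stop when no leaf can be expanded. The tree is \emph{closed} if each of its leaves is initial or is a right premise.

Let $\mathcal M(P,S)$ be the set of modal sequents $\Sigma\To A$ such that $\Box A\in P\cap\Sub(S)$ and $\Sigma$ consists of all boxed members of the antecedent of $S$ together with some immediate subformulas of members of $P\cap\Sub(S)$.

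\begin{lem}\label{count}
Let $n=|P\cap\Sub(S)|$ and $\mathcal M=\mathcal M(P,S)$. Then $|\mathcal M|\leqslant n4^n$. For $P'\subseteq P$ and $s\in\mathcal M\cup\{S\}$, the tree $T(P',H,s)$ has height at most $2|P'\cap\Sub(S)|$ and size less than $2\cdot4^n$. Its right premises belong to $G(P',H)\cap\mathcal M$. It is determined by this set, by $P'\cap\Sub(S)$ and by $s$.
\end{lem}
\begin{proof}
The members of $P\cap\Sub(S)$ have at most $2n$ immediate subformulas, which gives the first bound. All formulas in the tree belong to $\Sub(S)$, so the first restriction bounds the height and hence the size. On the way up, boxed formulas never leave the antecedent, and every new formula is an immediate subformula of a principal one. Therefore every sequent tested in the second restriction belongs to $\mathcal M$.
\qed\end{proof}

\begin{lem}\label{counter}
If $T(P,H,S)$ is not closed, then there is a $P$-model with a least point $r$ such that $S$ is refuted at $r$ and no member of $H$ is refuted at any point $v>r$.
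\end{lem}
\begin{proof}
Let $\beta$ be the branch to a leaf $\Gamma\To\Delta$ that is neither initial nor a right premise. Call a formula $\Box A\in P$ from $\Delta$ \emph{pending} if it is not principal in a succedent on $\beta$. The leaf cannot be expanded, so for every pending $\Box A$ the sequent $\Gamma^\Box\To A$ is refuted at a point $r_A$ of some $P$-model respecting $H$. Restrict this model to the points $v\geqslant r_A$. Take the disjoint union of the resulting models, which may be empty, and add a least point $r$.

A formula $C\notin P$ is declared true at $r$ iff $C\in\Gamma$, and false at $r$ iff $C\in\Delta$ or $C\notin\Gamma$. For $C\in P$, we use (M4) and (M5) as a recursive definition. Condition (M1) follows by induction on formulas. Since $\Gamma\To\Delta$ is not initial, $\bot$ is not true at $r$, and no atom is both true and false there. In the case of $\GA$, no formula outside $P$ is both true and false, and (M4) and (M5) extend this to all formulas. This proves (M2). A boxed formula outside $P$ that is true at $r$ lies in $\Gamma^\Box$, so it is true at every $r_A$ and hence everywhere. For formulas in $P$, condition (M3) follows from (M5). Thus we have a $P$-model.

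We show by induction on $C$ that $C$ is true at $r$ if it occurs in an antecedent on $\beta$, and false at $r$ if it occurs in a succedent on $\beta$. A formula $C\notin P$ stays on its side up to the leaf, so the claim holds by definition. A formula $C\in P$ is either pending or principal on the given side somewhere on $\beta$.

Case 1: $C$ is an implication. Apply (M4) and the induction hypothesis for the premise that lies on $\beta$.

Case 2: $C=\Box A$ occurs in an antecedent. Then so does $A$, and $A$ is true at $r$. Moreover, $\Box A\in\Gamma^\Box$ is true at every $r_A$, so $A$ is true at all other points.

Case 3: $C=\Box A$ occurs in a succedent. If $C$ is pending, then $A$ is false at $r_A$. Otherwise $\beta$ passes through the left premise of an inference with the principal formula $C$, and $A$ is false at $r$.

In particular, $S$ is refuted at $r$.
\qed\end{proof}

\begin{thm}[cut-elimination]\label{main}
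There is a nonexpansive mapping $\mathcal E$ that sends every $\infty$-proof $\pi$, possibly with cuts, to a cut-free $\infty$-proof of the same sequent and has the following properties.
\begin{enumerate}
\item $\mathcal E(\pi)$ is regular.
\item Every principal formula of the $k$-fragment of $\mathcal E(\pi)$ is principal in the $k$-fragment of $\pi$.
\item $|\mathcal E(\pi)|$ is at most twice the number of distinct principal formulas in the main fragment of $\pi$. In particular, $|\mathcal E(\pi)|<2^{|\pi|+1}$.
\item If $\pi$ has $N$ distinct subtrees, then $\mathcal E(\pi)$ has at most $2N(N+1)16^N$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $S$ be the root sequent of $\pi$. Let $P_k$ be the set of principal formulas of the $k$-fragment of $\pi$, and let $H_k$ be the set of all sequents at right premises in this fragment. Both sets increase with $k$. Put $G_k=G(P_k,H_k)$ and $T_k(s)=T(P_k,H_k,s)$.

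The tree $T_1(S)$ is closed, since otherwise the model from Lemma \ref{counter} would contradict Lemma \ref{local}.

We claim that $T_{k+1}(s)$ is closed for every $s\in G_k$. If it is not, Lemma \ref{counter} gives a $P_{k+1}$-model that refutes $s$ at its least point $r$ and refutes no member of $H_{k+1}$ at any $v>r$. Every sequent from $H_k$ is the root of a subproof of $\pi$ whose main fragment lies in the $(k+1)$-fragment of $\pi$. By Lemma \ref{local}, this sequent is not refuted at $r$. It is not refuted elsewhere, because $H_k\subseteq H_{k+1}$. So we have a $P_k$-model that respects $H_k$ and refutes $s$, contrary to $s\in G_k$.

We define $\mathcal E(\pi)$ in layers. The first layer is $T_1(S)$. To each right premise $s$ of the $k$th layer we attach $T_{k+1}(s)$, which is closed because $s\in G_k$. All leaves of the resulting tree are initial. An infinite branch crosses infinitely many layers, and so contains infinitely many right premises. Hence $\mathcal E(\pi)$ is a cut-free $\infty$-proof of $S$.

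The $k$-fragment of $\mathcal E(\pi)$ consists of the first $k$ layers, which depend only on the $k$-fragment of $\pi$. This gives nonexpansiveness and property 2. Property 3 follows from Lemma \ref{count} and the inequality $|P_1|<2^{|\pi|}$.

Let $P=\bigcup_kP_k$ and $\mathcal M=\mathcal M(P,S)$. By Lemma \ref{count}, all right premises of $\mathcal E(\pi)$ belong to $\mathcal M$. The sets $P_k\cap\Sub(S)$ and $G_k\cap\mathcal M$ increase within finite sets, so they are constant from some index $k_0$ on. By the same lemma, a subtree of $\mathcal E(\pi)$ starting in layer $k$ is determined by $\min(k,k_0)$, a sequent $s\in\mathcal M\cup\{S\}$ and a node of $T_k(s)$. This proves property 1.

Finally, let $\pi$ have $N$ distinct subtrees. Then $|P|\leqslant N$. Each subtree has an occurrence at distance less than $N$ from the root, so $P_k$ and $H_k$ are constant for $k\geqslant N$. Taking $k_0=N$, we obtain at most $N\cdot(N4^N+1)\cdot2\cdot4^N$ subtrees.
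\qed\end{proof}

Notice that the $k$-fragment of $\mathcal E(\pi)$ can be computed from that of $\pi$, because $G(P,H)$ is decidable for finite $P$ and $H$. Indeed, only the values of the subformulas of $P$, $H$ and the tested sequent matter, as all other formulas can be declared false and not true. Whether a point may carry a given assignment of such values depends only on the set of assignments at its immediate successors. Hence the finitely many assignments that occur in $P$-models respecting $H$ can be generated by saturation.

\section{Ordinary and cyclic proofs}
\label{s5}
Unfolding a regular proof into a finite tree with links can, in general, cost another exponential. In this section we avoid this loss.

\begin{lem}\label{trees}
Suppose that no $P$-model refutes $S$. Let $P\cap\Sub(S)$ have $n$ elements, $m$ of which are boxed.
\begin{enumerate}
\item $S$ has a cut-free cyclic proof of height at most $2n(m+1)$ in which both ends of every link are right premises.
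\item If the models are those for $\GA$, then $S$ has a proof in $\GS$ of height at most $4n(m+1)$ with $2^{O(n)}$ distinct subtrees.
\end{enumerate}
\end{lem}
\begin{proof}
Put $T(s)=T(P,\emptyset,s)$ and $\mathcal S=\{S\}\cup(G(P,\emptyset)\cap\mathcal M(P,S))$. For $s\in\mathcal S$, the tree $T(s)$ is closed by Lemma \ref{counter}. By Lemma \ref{count}, its height is at most $2n$ and its right premises belong to $\mathcal S$.

1. We start with $T(S)$ and attach search trees at right premises. Suppose that trees have been attached along a branch at $\Sigma_1\To A_1,\dotsc,\Sigma_j\To A_j$, and let $\Sigma\To A$ be a right premise of the last tree. Then $\Sigma_1\subseteq\dotsb\subseteq\Sigma_j\subseteq\Sigma$. If $A=A_i$ for some $i$, we replace this premise by $\Sigma_i\To A_i$ and link it to the earlier occurrence. The inference remains an instance of $(\Box)$. Otherwise we attach $T(\Sigma\To A)$. The formulas $\Box A_i$ are distinct members of $P\cap\Sub(S)$, so a branch crosses at most $m+1$ trees.

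2. We use the translation from \cite[Section 5]{SS17}. Let $\Lambda$ be a set of formulas $A$ with $\Box A\in P\cap\Sub(S)$, and put $\Lambda^\ast=\{\Box(A\to\Box A)\mid A\in\Lambda\}$. By downward induction on $|\Lambda|$, we define for each $s\in\mathcal S$ a proof $\xi(\Lambda,s)$ of the sequent $s$ with $\Lambda^\ast$ added to its antecedent.

Add $\Lambda^\ast$ to the antecedents of $T(s)$, and treat the applications of $(\Box)$ from the root upwards. Consider one with the conclusion $\Lambda^\ast,\Gamma\To\Box A,\Delta$ and the original right premise $s'$. If $A\notin\Lambda$, we discard both premises and derive the conclusion from $\xi(\Lambda\cup\{A\},s')$ by $(\Box_\Grz)$. If $A\in\Lambda$, we discard the right premise and apply $(\mathsf{refl})$ and $(\to_{\mathsf L})$ backwards to $\Box(A\to\Box A)$. This produces the sequents
\[
\Lambda^\ast,\Gamma,\Box A\To\Box A,\Delta\qquad\text{and}\qquad\Lambda^\ast,\Gamma\To A,\Box A,\Delta\;.
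\]
The first is initial. The second is the left premise with an extra side formula $\Box A$, which we carry up to the initial sequents and the conclusions of $(\Box_\Grz)$.

The part of $\xi(\Lambda,s)$ obtained from $T(s)$ has height at most $4n$ and size at most $6\cdot4^n$. A branch of $\xi(\emptyset,S)$ crosses at most $m+1$ such parts, and there are at most $2^m(n4^n+1)$ pairs $(\Lambda,s)$.
\qed\end{proof}

\begin{thm}\label{upper}
Let $\pi$ be a proof of $S$ in $\GI+\cut$, $\GA+\cut$ or $\GS+\cut$. Suppose that $\pi$ has at most $N$ distinct subtrees, or that $S$ has length at most $N$. Then $S$ has a cut-free cyclic proof (for $\GS$, an ordinary proof) in the same calculus of height $O(N^2)$ and size $2^{O(N^2)}$. The ordinary proof has $2^{O(N)}$ distinct subtrees.
\end{thm}
\begin{proof}
Take the least set $P$ allowed by Lemma \ref{sound}. Then $|P\cap\Sub(S)|\leqslant3N$, and Lemma \ref{trees} applies. The bound on size follows because every rule has at most two premises.
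\qed\end{proof}

Taking all compound formulas as $P$ in Lemma \ref{trees}, we also see that a sequent valid in all finite partial orders is provable in all three calculi.

\section{Lower bounds}
\label{s6}
In this section we show first that Theorem \ref{main} is optimal, and then that the quadratic exponent in Theorem \ref{upper} is necessary.

A partial valuation of atoms extends to box-free formulas as follows. The value of $\bot$ is $0$. The value of $A\to B$ is $1$ if $A$ has value $0$ or $B$ has value $1$, it is $0$ if $A$ has value $1$ and $B$ has value $0$, and it is undefined otherwise. Defined values do not change when the valuation is extended.

A family $(D_w)_{w\in V}$ of box-free formulas is \emph{$k$-resistant} if it is classically unsatisfiable, but there is a strategy for the following task. Up to $k$ indices are \emph{named} one after another. Whenever $w$ is named, the current partial valuation, initially empty, must be extended so that $D_w$ has value $1$.

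We use Cook's formulas \cite{CR,APU} and Tseitin's formulas on expanders \cite{Urq}.

\begin{lem}\label{resistant}
\begin{enumerate}
\item For $d\geqslant2$ and $c=2^d$, there is a $(c-1)$-resistant family of $c$ formulas $D_w$, each a disjunction of $d$ literals on distinct atoms, such that the sequent $(D_w)_{w\in V}\To{}$ has a finite proof in $\GI+\cut$ of height $O(d)$ and size $O(cd)$.
\item There is $\varepsilon>0$ such that, for all large even $c$, there is an $\lfloor\varepsilon c\rfloor$-resistant family of $c$ formulas of bounded length.
\end{enumerate}
\end{lem}
The proof is given in the Appendix.

\begin{thm}\label{low1}
\begin{enumerate}
\item For every $d\geqslant2$, some sequent has an $\infty$-proof in $\GI+\cut$ of local height $O(d)$, while all its cut-free $\infty$-proofs have local height at least $2^d$.
\item For every $n\geqslant1$, some sequent has finite proofs of size $O(n)$ in $\GI+\cut$ and in $\GS+\cut$, while each of its cut-free proofs, ordinary or not, contains at least $2^n$ distinct sequents.
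\end{enumerate}
\end{thm}
\begin{proof}
1. Take the sequent from Lemma \ref{resistant}(1). A cut-free $\infty$-proof of it contains no boxes and so coincides with its main fragment. We follow a branch from the root, naming $w$ when $D_w$ is principal. For $c-1$ steps we can choose premises so that, apart from the untouched formulas $D_w$, all members of the antecedent have value $1$ and all members of the succedent have value $0$. No $D_w$ occurs in a succedent, where every formula has fewer than $d$ atoms. Thus none of these sequents is initial, and the height is at least $c$.

2. Let $C=(p_1\vee q_1)\wedge\dotsb\wedge(p_n\vee q_n)$, and consider the sequent
\[
\Box p_1\vee\Box q_1,\dotsc,\Box p_n\vee\Box q_n\To\Box C\;,
\]
whose antecedent is familiar from modal proof complexity (cf.\ \cite{Hrubes}). Cuts add the formulas $\Box(p_i\vee q_i)$ to the antecedent at a constant cost each. After that, $\Box C$ is derived with $O(n)$ nodes.

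Now take a cut-free proof and choose $a_i\in\{p_i,q_i\}$ for each $i$. We follow a branch from the root. When $\Box p_i\vee\Box q_i$ is principal, we take the premise with $\neg\Box p_i$ in the succedent if $a_i=p_i$, and the other premise if $a_i=q_i$. Until $(\Box)$ or $(\Box_\Grz)$ is applied, the antecedents contain only the disjunctions and the formulas $\Box a_i$ and $a_i$. The succedents contain only $\Box C$, $\bot$ and the formulas $\neg\Box a_i$. These sequents are not initial, so the branch reaches one of the two rules.

The (right) premise of this inference is $\Box\Pi\To C$, with the additional assumption $\Box(C\to\Box C)$ in $\GS$, where $\Pi$ consists of some of the atoms $a_i$. If some $a_i$ were missing, this premise would fail in the one-point Kripke model where exactly the atoms of $\Pi$ are true, contrary to Lemma \ref{sound}. Hence the premise determines $a_1,\dotsc,a_n$.
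\qed\end{proof}

To obtain a quadratic exponent, we force a proof to branch exponentially between any two of linearly many consecutive modal steps. We count the branchings with a version of the game of Pudl\'ak and Impagliazzo \cite{PI}.

Let $\Theta$ be a finite set of box-free formulas, and let $e_i$ $(i\in V)$ be atoms that occur in $\Theta$ only negatively. A position is a pair $(L,R)$ of sets of formulas, initially $(\Theta,\emptyset)$. In each move, Prover picks an implication $A\to B$ from $L$ or $R$. If it is picked from $R$, then $A$ is added to $L$ and $B$ to $R$. If it is picked from $L$, then Delayer offers one or both of the continuations ``add $B$ to $L$'' and ``add $A$ to $R$'', and Prover selects an offered one. Delayer scores a point whenever he offers both. Formulas are never removed. Notice that no $e_i$ can enter $L$.

A position \emph{agrees} with a valuation if all members of $L$ have value $1$ and all members of $R$ have value $0$. We call $\Theta$ \emph{$(b,m)$-hard} if, for every $U\subseteq V$ with $|U|<m$, Delayer has a strategy such that
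\begin{itemize}
\item[(i)] every position agrees with some total valuation in which $e_i=1$ for all $i\in U$;
\item[(ii)] whenever $R$ contains some $e_i$, he has scored at least $b$ points.
\end{itemize}
Take fresh atoms $p_i$ and put $E_i=p_i\to\Box p_i$. Let $C^\circ$ be the result of replacing every $e_i$ in $C$ by $E_i$, and let $S_\Theta$ be the sequent $\Box\Theta^\circ\To{}$.

\begin{lem}\label{game}
If $\Theta$ is $(b,m)$-hard, then every cut-free ordinary or cyclic proof of $S_\Theta$ has height at least $bm$ and size at least $2^{bm}$.
\end{lem}
\begin{proof}
We select a family of paths from the root of the proof. Each path is divided into rounds $0,1,\dotsc$ and stops when round $m$ begins. In round $t<m$ we have a set $U=\{i_1,\dotsc,i_t\}$ of $t$ indices and a play, started anew in this round, in which Delayer follows his strategy for $U$. Every formula of the current sequent will be of one of four kinds:
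\begin{itemize}
\item[(a)] $C^\circ$ in the antecedent with $C\in L$, or in the succedent with $C\in R$;
\item[(b)] $\Box B^\circ$ in the antecedent, with $B\in\Theta$;
\item[(c)] $\Box E_i$ or $E_i$ in the antecedent, or $p_i$ in the succedent, with $i\in U$;
\item[(d)] $p_i$ in the antecedent, or $\Box p_i$ in the succedent, with $e_i\in R$.
\end{itemize}
This holds at the root. We continue a path according to the inference at its last node.

Case 1: the rule is $(\mathsf{refl})$. Its principal formula is $\Box B^\circ$ or $\Box E_i$. We pass to the premise, whose new formula is of kind (a) or (c).

Case 2: the principal formula is $C^\circ$ of kind (a), and $C$ is an implication. We let Prover pick $C$. For $(\to_{\mathsf R})$, we pass to the premise. For $(\to_{\mathsf L})$, we pass to every premise that Delayer offers, so the path forks exactly when he scores.

Case 3: the principal formula is $E_i$. If it is in the succedent, then $e_i\in R$, and the new formulas of the premise are of kind (d). If it is in the antecedent, then it is of kind (c), and we pass to the premise with $p_i$ in the succedent.

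Case 4: the rule is $(\Box)$ or $(\Box_\Grz)$. Its principal formula is $\Box p_i$ with $e_i\in R$, and $i\notin U$ by (i). We pass to the right premise of $(\Box)$, or to the premise of $(\Box_\Grz)$, and begin round $t+1$ with $i_{t+1}=i$. All formulas of this premise are of kind (b) or (c).

We check that a path cannot end in a round $t<m$. Take a valuation from (i), and regard boxed formulas as additional atoms. Give $p_i$ the value opposite to that of $e_i$. Give all $\Box p_i$ the value $0$ and all other boxed formulas the value $1$. Then $E_i$ has the value of $e_i$. So all formulas of kinds (a)--(d) have value $1$ in the antecedent and value $0$ in the succedent, and the current sequent is not initial.

Nor is the current node a linked leaf. Otherwise the target of the link would lie in an earlier round. In a cyclic proof, $\Box E_i$ and $E_i$ never appear as formulas of kind (c). Therefore every succedent in round $t\geqslant1$ contains $p_{i_t}$ and no other $p_i$, while succedents in round $0$ contain no $p_i$. Hence sequents from different rounds are different.

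Since the proof is finite, every maximal selected path reaches round $m$. By (ii), it passes at least $b$ forks in each earlier round. Thus there are at least $2^{bm}$ such paths, each of length at least $bm$.
\qed\end{proof}

\begin{lem}\label{hard1}
For $b,m\geqslant1$, put $Y_0=\bot$, $Y_i=e_i\to Y_{i-1}$ for $1\leqslant i\leqslant m$, and $Y_i=Y_{i-1}\vee Y_{i-1}$ for $m<i\leqslant m+b$. Then $\Theta=\{Y_{m+b}\}$ is $(b,m)$-hard.
\end{lem}
\begin{proof}
Delayer chooses $v\in\{1,\dotsc,m\}\setminus U$, puts $e_v=0$ and $e_i=1$ for $i\neq v$, and offers all continuations that agree with this valuation. Since $Y_i$ has value $1$ for $i\geqslant m$, condition (i) holds, and he scores whenever Prover picks $Y_i$ with $i>m$. She has to pick all these $b$ formulas before any atom enters the position.
\qed\end{proof}

\begin{lem}\label{hard2}
Let $(D_w)_{w\in V}$ be $(2k-1)$-resistant, and put $B_w=D_w\vee(D_w\vee\neg e_w)$ with fresh atoms $e_w$. Then $\Theta=\{B_w\mid w\in V\}$ is $(k,k)$-hard, and $S_\Theta$ is provable.
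\end{lem}
\begin{proof}
Delayer maintains a partial valuation $\rho$ using the resistance strategy. He also sets $e_w=1$ whenever $w$ is named. At the start he names all members of $U$. On each of the first $k$ occasions when Prover picks a formula $B_w\in\Theta$, he names $w$ and offers both continuations. At this moment $D_w\vee\neg e_w$ has value $1$ and $\neg D_w$ has value $0$. On other moves he offers a continuation whose new formula has the required value under $\rho$.

During this phase the pair $(L\setminus\Theta,R)$ agrees with $\rho$, so no $e_w$ belongs to $R$. Extend $\rho$ arbitrarily to all atoms of the formulas $D_w$, and give each $e_w$ the value of $D_w$. This total valuation extends $\rho$ and satisfies every $B_w$, so it witnesses (i). After the $k$th occasion, Delayer fixes such a valuation and offers only continuations that agree with it.

At a maximal point of a Kripke model all $E_w$ are true, so $\Theta^\circ$ implies all $D_w$ there, which is impossible. Hence $S_\Theta$ is valid in finite partial orders.
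\qed\end{proof}

\begin{lem}\label{short}
\begin{enumerate}
\item For $\Theta$ from Lemma \ref{hard1}, the sequent $S_\Theta$ has a proof in $\GS+\cut$ and a cyclic proof in $\GA+\cut$, both of size $O(b+m)$.
\item For $\Theta$ obtained by Lemma \ref{hard2} from the family of Lemma \ref{resistant}(1), the sequent $S_\Theta$ has a cyclic proof in $\GI+\cut$ of size $O(c\log c)$.
\end{enumerate}
\end{lem}
The proof is given in the Appendix.

\begin{thm}\label{low2}
The following lower bounds hold for cut-free proofs in $\GS$ and for cut-free cyclic proofs in $\GI$ and $\GA$.
\begin{enumerate}
\item There are sequents that have proofs of size $O(N)$ in $\GS+\cut$ and cyclic proofs of size $O(N)$ in $\GA+\cut$, and that require height $N^2$ and size $2^{N^2}$.
\item There are provable sequents of length $O(N)$ that require height $\Omega(N^2)$ and size $2^{\Omega(N^2)}$.
\item There are sequents that have cyclic proofs of size $O(N)$ in $\GI+\cut$ and require height $\Omega(N^2/\log^2N)$ and size $2^{\Omega(N^2/\log^2N)}$.
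\end{enumerate}
\end{thm}
\begin{proof}
In each case we apply Lemma \ref{game}. For the first claim, use Lemmas \ref{hard1} and \ref{short}(1) with $b=m=N$. For the second, use Lemma \ref{resistant}(2) with $c=2N$ and Lemma \ref{hard2} with $k=\lfloor\varepsilon N\rfloor$. For the third, let $c$ be the largest power of two not exceeding $N/\log N$, and use Lemmas \ref{resistant}(1), \ref{hard2} and \ref{short}(2) with $k=c/2$.
\qed\end{proof}

For $b\geqslant m$, the sequent obtained from Lemma \ref{hard1} has $O(b)$ subformulas, of which $m+1$ are boxed. So the two-parameter bound $n(m+1)$ of Lemma \ref{trees} is also of the right order.

\section{Conclusion and Future Work}
\label{s7}
The worst-case cost of cut-elimination for $\Grz$ is $2^{\Theta(N)}$ when equal subproofs are counted once, and $2^{\Theta(N^2)}$ for ordinary proof trees. With the same initial sequents, allowing links in the trees does not lower the second bound.

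One gap remains. If the input is a cyclic proof of size $N$ with atomic initial sequents, then the cost lies between $2^{\Omega(N^2/\log^2N)}$ and $2^{O(N^2)}$, and we do not know its exact order. Also, Lemma \ref{game} uses the fact that linked nodes carry identical sequents, so it does not cover cyclic systems with an explicit weakening rule. It would be interesting to find the optimal bounds for such systems, and for the G\"odel--L\"ob logic and the weak Grzegorczyk logic.

\begin{thebibliography}{99}
\bibitem{AK} Afshari, B., Kloibhofer, J.: Cut elimination for cyclic proofs: a case study in temporal logic. arXiv:2405.01935 (2024)
\bibitem{APU} Arai, N.H., Pitassi, T., Urquhart, A.: The complexity of analytic tableaux. J. Symb. Log. 71, 777--790 (2006)
\bibitem{Avron} Avron, A.: On modal systems having arithmetical interpretations. J. Symb. Log. 49, 935--942 (1984)
\bibitem{Bilkova} B\'ilkov\'a, M.: Interpolation in modal logics. PhD thesis, Charles University, Prague (2006)
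\bibitem{Boll} Bollob\'as, B.: The isoperimetric number of random regular graphs. European J. Combin. 9, 241--244 (1988)
\bibitem{Borga} Borga, M., Gentilini, P.: On the proof theory of the modal logic Grz. Z. Math. Logik Grundlag. Math. 32, 145--148 (1986)
\bibitem{Buss} Buss, S.R.: An introduction to proof theory. In: Handbook of Proof Theory, pp. 1--78. Elsevier (1998)
\bibitem{BI} Buss, S.R., Iemhoff, R.: The depth of intuitionistic cut free proofs. Manuscript (2003)
\bibitem{CR} Cook, S., Reckhow, R.: On the lengths of proofs in the propositional calculus. In: STOC 1974, pp. 135--148
\bibitem{Hrubes} Hrube\v{s}, P.: Lower bounds for modal logics. J. Symb. Log. 72, 941--958 (2007)
\bibitem{LA} Lahav, O., Avron, A.: A unified semantic framework for fully structural propositional sequent systems. ACM Trans. Comput. Log. 14(4) (2013)
\bibitem{Lyon} Lyon, T.S.: Unraveling loops, recognizing cycles: cyclic nested sequents for (intuitionistic) Grzegorczyk logic. arXiv:2612.11111 (2026)
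\bibitem{PI} Pudl\'ak, P., Impagliazzo, R.: A lower bound for DLL algorithms for $k$-SAT. In: SODA 2000, pp. 128--136
\bibitem{SS17} Savateev, Y., Shamkanov, D.: Cut-elimination for the modal Grzegorczyk logic via non-well-founded proofs. In: WoLLIC 2017. arXiv:1704.03258
\bibitem{SS21} Savateev, Y., Shamkanov, D.: Non-well-founded proofs for the Grzegorczyk modal logic. Rev. Symb. Log. 14, 22--50 (2021)
\bibitem{Schutte} Sch\"utte, K.: Syntactical and semantical properties of simple type theory. J. Symb. Log. 25, 305--326 (1960)
\bibitem{SMS} Sierra Miranda, B., Studer, T.: Proof theory and interpolation for Sacchetti's logics. arXiv:2607.06359 (2026)
\bibitem{SMSZ} Sierra Miranda, B., Studer, T., Zenger, L.: Coalgebraic proof translations for non-wellfounded proofs. arXiv:2506.01711 (2025)
\bibitem{Urq} Urquhart, A.: Hard examples for resolution. J. ACM 34, 209--219 (1987)
\end{thebibliography}

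\newpage
\section*{Appendix}
\subsection*{Proof of Lemma \ref{resistant}}

1. Let $V$ be the set of leaves of the full binary tree of height $d$. Each inner node $u$ has an atom $x_u$, whose value points to one of the two children of $u$. Let $D_w$ be the disjunction, bracketed to the right, of the $d$ literals saying that $x_u$ points away from $w$, where $u$ ranges over the ancestors of $w$. A total valuation leads from the root to some leaf $w$ and falsifies $D_w$, so the family is unsatisfiable.

To prove the sequent, we cut on the atoms $x_u$ following the tree. In the sequent that corresponds to a leaf $w$, each atom of $D_w$ occurs on the side that contradicts its literal. Decomposing $D_w$ proves this sequent with $O(d)$ nodes.

When a new leaf $w$ is named, consider the largest subtree containing $w$ all of whose leaves have been named. It is a proper subtree, since at most $c-1$ leaves are named. Let $u$ be the parent of its root. We make $x_u$ point away from $w$, which gives $D_w$ the value $1$. The atom $x_u$ is assigned only at the moment when the first of the two subtrees at the children of $u$ becomes fully named. So no atom is assigned twice.

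\medskip
2. We use the existence of cubic expanders \cite{Boll}: there is $\eta>0$ such that, for every large even $c$, some $3$-regular graph on $c$ vertices has at least $\eta|X|$ edges leaving each set $X$ of at most $c/2$ vertices. Such a graph is connected. Put $\varepsilon=\min(1/4,\eta/13)$.

After deleting a set $Q$ of at most $\varepsilon c$ vertices, there remains a component $W_Q$ with more than $c/2$ vertices. Indeed, otherwise some union $X$ of components satisfies $c/4\leqslant|X|\leqslant c/2$. All edges leaving $X$ end in $Q$, so $\eta c/4\leqslant3\varepsilon c$, a contradiction. Any two sets of more than $c/2$ vertices intersect. Hence $W_Q$ is unique, and $Q\subseteq Q'$ implies $W_{Q'}\subseteq W_Q$.

Assign an atom to each edge and fix a vertex $w_0$. Let $D_w$ be a formula of bounded length in the three atoms at $w$ saying that their sum is odd if $w=w_0$, and even otherwise. Summing over all vertices shows that the family is unsatisfiable.

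Let $Q$ be the set of vertices named so far. The strategy keeps a total valuation that falsifies exactly one formula $D_v$, where $v\in W_Q$. Its partial valuation is the restriction of this one to the edges that meet $Q$. Initially all atoms are $0$ and $v=w_0$. When $w$ is named, we choose $v'\in W_{Q\cup\{w\}}$ and flip the atoms along a simple path from $v$ to $v'$ inside $W_Q$. No edge meeting $Q$ is affected, and now only $D_{v'}$ is falsified. So the new partial valuation extends the old one and gives $D_w$ the value $1$.
\qed

\subsection*{Proof of Lemma \ref{short}}

Put $K(C)=\Box\neg\Box C$. In a Kripke model on a finite partial order, $K(C)$ is true at $w$ iff $C$ is false at all maximal points $v\geqslant w$. Therefore the following sequents are valid:
\begin{gather*}
\To K(\bot),\qquad K(q)\To K((p\to\Box p)\to q),\qquad K(q)\To K(q\vee q),\\
K(q),K(q')\To K(q\vee q'),\qquad K(q),\Box q\To{}\;.
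\end{gather*}
Fix the ordinary and cyclic proofs of them given by Lemma \ref{trees}. By an \emph{instance} we mean a substitution instance of one of these five sequents with arbitrary side formulas.

Side formulas are absorbed by the lowest applications of $(\Box_\Grz)$ and do not enter right premises, so they do not disturb the links. Substitution preserves inferences and links. Hence every instance has proofs of bounded size in $\GS$ and in $\GA$.

In $\GI$ we must also expand the leaves $\Gamma,C\To C,\Delta$. If $C$ has no nested boxes, the usual induction on $C$ gives a finite proof of size linear in the length of $C$. So, when the substituted formulas have no nested boxes, an instance has a cyclic proof in $\GI$ of size linear in their total length.

\medskip
1. Starting from $\Box Y_{m+b}^\circ\To{}$, we add $K(Y_0^\circ),\dotsc,K(Y_{m+b}^\circ)$ to the antecedent by successive cuts. The other premise of each cut is an instance, and so is the final sequent.

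\medskip
2. For a leaf $w$ of the binary tree, put $F_w=\neg E_w$. For a node $u$ with children $u_0$ and $u_1$, put $F_u=F_{u_0}\vee F_{u_1}$. Let $F$ be the formula at the root. These formulas have no nested boxes, and their total length is $O(cd)$.

Starting from $S_\Theta$, we add $K(\bot)$ and then all $K(F_u)$ to the antecedent by cuts, treating children before parents. The other premises of these cuts are instances, whose proofs have total size $O(cd)$. Next we cut on $\Box F$. The premise with $K(F)$ and $\Box F$ in the antecedent is an instance. The remaining premise follows by $(\Box)$ from two sequents of the form $\Gamma,\Box\Theta^\circ\To F$.

To prove such a sequent, we decompose $F$ and apply $(\mathsf{refl})$ to each $\Box B_w^\circ$. This puts all $E_w$ and all $B_w^\circ$ into the antecedent, using $O(c)$ nodes. The sequent $B_w^\circ,E_w\To D_w$ has a finite proof of size $O(d)$, so cuts add all $D_w$ to the antecedent at a total cost of $O(cd)$. We finish with the proof from Lemma \ref{resistant}(1). The whole proof has size $O(cd)=O(c\log c)$.
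\qed

\end{document}
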